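\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\br}{\mathbf r}
\newcommand{\loc}{\mathcal L}
\newcommand{\Cov}{\text{\normalfont\scshape Cover-Time}}
\newcommand{\MaxCov}{\text{\normalfont\scshape Max-Cover-Time}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\hp}{hp}
\title{Is Cover Time Still Hard on the Square Lattice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

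\begin{abstract}
Yes. Comparing the expected cover time of simple random walk with a rational
threshold is \#P-hard, under polynomial-time Turing reductions, on induced
subgraphs of $\Z^2$ with maximum degree three. This holds for a given starting
vertex and for the worst starting vertex. The earlier hardness proof, due to
Aghazadeh, needs a vertex adjacent to all others and left bounded degree open.
Our reduction attaches long paths to a lattice graph and reads a
Hamiltonian-path count from the way the cover time depends on their lengths.
On graphs with $m$ vertices, $m^\delta$ fractional bits are already hard for
every fixed $\delta>0$. In the other direction, bounded treewidth allows an
approximation to $k$ bits in time polynomial in $m$ and $k$. The two results
classify this approximation problem on every minor-closed class: it is
solvable in polynomial time if the class has bounded treewidth, and is
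Turing equivalent to \#P otherwise.
\end{abstract}

\section{Introduction}
A random walk covers a graph once it has been at every vertex. The expected
time this takes is easy to estimate by simulation. Georgakopoulos, Haslegrave,
Sauerwald, and Sylvester asked for the complexity of computing it
exactly~\cite{GHSS}, and Aghazadeh recently proved that the problem is
\#P-hard~\cite{Aghazadeh}.

That proof relies on a hub, a vertex adjacent to all the others. The hub
interrupts the walk at a constant rate, so the most efficient covering walks
dominate the quantity being measured. It also gives the hard instances
unbounded degree and makes them nonplanar. Whether hardness survives a degree
bound was left open in~\cite[Section~9]{Aghazadeh}. \textbf{We show that it
survives with maximum degree three, inside the square lattice.} The degree
cannot be lowered, since paths and cycles have explicit cover times.

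Cover times always refer to finite connected simple unweighted graphs. For
simple random walk on such a graph $G$, let $\tau_G$ be the number of steps
taken until every vertex has been visited, counting the start as visited.
Put
\[
 C_G(s)=\Exp_s[\tau_G],\qquad M(G)=\max_s C_G(s).
\]
As in~\cite{Aghazadeh}, we study the languages
\[
 \Cov=\{(G,s,\theta):C_G(s)\le\theta\},\qquad
 \MaxCov=\{(G,\theta):M(G)\le\theta\},
\]
where $\theta$ is a rational number written in binary. We use throughout the
standard bound~\cite[Theorem~6.1]{AldousFill}
\begin{equation}\label{eq:cubic}
 M(G)\le 2|E(G)|(m-1)\le m^3,\qquad m=|V(G)|.
\end{equation}
A \textbf{subcubic lattice graph} is a finite connected induced subgraph of
$\Z^2$ with maximum degree at most three. Such a graph is planar and
bipartite.

\begin{theorem}\label{thm:main}
$\Cov$ restricted to subcubic lattice graphs is \#P-hard under
polynomial-time Turing reductions.
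\end{theorem}

\begin{theorem}\label{thm:max}
$\MaxCov$ restricted to subcubic lattice graphs is \#P-hard under
polynomial-time Turing reductions.
\end{theorem}

Both reductions start from counting Hamiltonian paths in an undirected graph,
which is \#P-hard~\cite{DFJ,LOT}. They query graphs from one common family and
can supply lattice coordinates with each query.

The hard instances have large treewidth. The next result explains why.

\begin{theorem}\label{thm:upper}
Fix $w\ge1$. Given a connected graph $G$ with $m$ vertices and treewidth at
most $w$, a vertex $s$, and an integer $k\ge1$, a deterministic algorithm
approximates $C_G(s)$ and $M(G)$ to within $2^{-k}$ in time
$(m+k)^{O(w^2)}$.
\end{theorem}

This extends the algorithm of Feige and Zeitouni for trees~\cite{FZ}. The proof
is in Appendix~\ref{sec:treewidth}.

The reduction in~\cite[Corollary~4]{Aghazadeh} uses $2m$ fractional bits of a
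cover time. Ours can be run with far fewer. Approximations are always rational
numbers of polynomial encoding length.

\begin{corollary}[Few bits suffice]\label{cor:bits}
Fix $\delta>0$. On subcubic lattice graphs with $m$ vertices, approximating
either $C_G(s)$ or $M(G)$ to within $2^{-m^\delta}$ is \#P-hard under
polynomial-time Turing reductions.
\end{corollary}

Together with the grid theorem, these results give a full classification.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
Let $\mathcal G$ be a class of graphs closed under topological minors, for
example a minor-closed class. Consider the task of approximating $C_G(s)$ to
within $2^{-k}$, given a connected $G\in\mathcal G$, a vertex $s$, and $k$ in
unary. If $\mathcal G$ has bounded treewidth, the task is solvable in
polynomial time. Otherwise it is polynomial-time Turing equivalent to \#P.
The same holds for $M(G)$.
\end{corollary}

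\paragraph{Proof structure.}
Let $\Gamma$ be the graph whose Hamiltonian paths are to be counted. We draw a
lattice \emph{blueprint} $B$ for $\Gamma$, stretch its edges to obtain
\emph{cores} $K$, and attach pendant paths, called \emph{legs}, to each core.
Figure~\ref{fig:construction} shows the layout. Information is then recovered
in the order
\[
 \text{cover times}\;\longrightarrow\;
 \text{root times }\Phi\;\longrightarrow\;
 \text{path sums }\Ham(K)\;\longrightarrow\;
 \text{Hamiltonian paths of }\Gamma .
\]
The root time measures how long the walk spends at its starting vertex before
coverage. The path sum adds, over all orderings of $n$ marked terminals, the
product of the Green-matrix entries of consecutive terminals.

\begin{figure}[t]
\centering
\begin{minipage}[b]{.56\linewidth}
\centering
\begin{tikzpicture}[x=.29cm,y=.29cm,font=\small]
\draw (4,0)--(4,4)--(16,4)--(16,0);
\draw (8,0)--(8,8)--(20,8)--(20,0);
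\draw (12,0)--(12,12)--(24,12)--(24,0);
\foreach \a/\b in {8/4,12/4,12/8}{
 \draw[gray,line width=1.1pt] (\a-1,\b-1) rectangle (\a+1,\b+1);}
\foreach \a/\b in {3/8,11/16,19/24}{\draw[line width=2.2pt] (\a,0)--(\b,0);}
\foreach \a in {3,11,19}{\draw[dashed] (\a,0)--(\a,-4);\fill (\a,0) circle (2.4pt);}
\draw[dashed] (3,0)--(-1,0);
\node[below right] at (3,-.2) {$s$};
\node[below right] at (11,-.2) {$v_1$};
\node[below right] at (19,-.2) {$v_2$};
\end{tikzpicture}
\par\smallskip{\small (a) Bars, arches, and squares}
\end{minipage}\hfill
\begin{minipage}[b]{.42\linewidth}
\centering
\begin{tikzpicture}[x=.95cm,y=.95cm,font=\scriptsize]
\draw[gray,line width=1.1pt] (-1,-1) rectangle (1,1);
\draw (-1,0)--(1,0);\draw (0,-1)--(0,1);
\foreach \a in {-1,0,1}{\foreach \b in {-1,0,1}{\fill (\a,\b) circle (1.5pt);}}
\node[above] at (.5,0) {$1$};
\node[above] at (.5,1) {$-2$};
\node[font=\normalsize] at (1.7,0) {$\equiv$};
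\draw (2.4,0)--(4.4,0);
\draw (3.4,-1)--(3.4,-.12);\draw (3.4,.12)--(3.4,1);
\foreach \a/\b in {2.4/0,4.4/0,3.4/1,3.4/-1}{\fill (\a,\b) circle (1.5pt);}
\node[above] at (4,0) {$4$};
\node[left] at (3.4,.6) {$4$};
\path (0,-2.2);
\end{tikzpicture}
\par\smallskip{\small (b) A square acts as a crossing}
\end{minipage}
\caption{Panel (a) shows the first stage of the blueprint when $\Gamma$ is a
single edge. Bars are thick, and the dashed rays are reserved for legs. In
panel (b), the four inner edges have resistance $1$ and the eight outer edges
have resistance $-2$. Electrically, the result is two separate wires of
resistance $4$.}
\label{fig:construction}
\end{figure}

\paragraph{Long legs in place of a hub.}
Inclusion--exclusion writes the root time as an alternating sum of effective
resistances. We attach a leg to each terminal and one to the root, and expand
this sum in the reciprocal leg lengths. \textbf{One Taylor coefficient is
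exactly the path sum, and the requirement to cover the core does not affect
it.} Extrapolation from legs of polynomial length determines this coefficient
to exponential accuracy.

\paragraph{Undoing the crossings.}
The path sum is a rational function of the edge lengths of the blueprint.
Only five lengths vary, so interpolation recovers the whole function. We may
then substitute zero and negative lengths. With these, a planar patch behaves
like two wires that cross without touching, and the blueprint simulates
$\Gamma$.

\paragraph{Using the worst start.}
When one leg is much longer than the rest of the graph, the worst start lies
near its midpoint. One coarse oracle answer locates this start for all
sufficiently large lengths of a suitable parity. A further extrapolation then
gives the root time.

\paragraph{Methodology and verification.}
An AI system produced this paper; see the statement at the end. The proofs are
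written out in full and have not been formalized. The hardness proofs do not
use any result of~\cite{Aghazadeh}.

\section{Counting Hamiltonian paths and building the graph}\label{sec:construction}
Let $\Gamma$ be a simple graph on $\{1,\ldots,n\}$ with $n\ge2$. Write
$\hp(\Gamma)$ for the number of permutations $\pi$ such that $\pi(i)$ and
$\pi(i+1)$ are adjacent for every $i<n$. This counts each Hamiltonian path
once in each direction, so computing $\hp(\Gamma)$ is \#P-hard~\cite{DFJ,LOT}.

\paragraph{Networks and path sums.}
A \emph{network} is a connected graph with a nonzero resistance $r_e$, possibly
negative, on each edge. Its Laplacian uses the conductances $1/r_e$. An
unweighted graph is regarded as a network with unit resistances. Fix a
\emph{root} $s$ and distinct \emph{terminals} $v_1,\ldots,v_n$ other than $s$.
The \emph{reduced Laplacian} is the Laplacian with row and column $s$ deleted.
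Its inverse, when it exists, is the \emph{Green matrix} $g$. The
\textbf{path sum} of the network is
\begin{equation}\label{eq:ham}
 \Ham=\sum_{\pi}\prod_{i=1}^{n-1}g\bigl(v_{\pi(i)},v_{\pi(i+1)}\bigr),
\end{equation}
where $\pi$ runs over the permutations of $\{1,\ldots,n\}$.

Define integer polynomials in the resistances by
\[
 Q=\sum_{\mathsf T}\prod_{e\notin\mathsf T}r_e,\qquad
 F_{uv}=\sum_{\mathsf F}\prod_{e\notin\mathsf F}r_e,\qquad
 P=\sum_\pi\prod_{i=1}^{n-1}F_{v_{\pi(i)}v_{\pi(i+1)}}.
\]
Here $\mathsf T$ runs over spanning trees. The forest $\mathsf F$ runs over
spanning forests with two components, one containing $s$ and the other
containing $u$ and $v$. By the all-minors matrix-tree theorem~\cite{Chaiken},
the reduced Laplacian has determinant $Q/\prod_e r_e$, and if $Q\ne0$ then
$g(u,v)=F_{uv}/Q$. Hence
\begin{equation}\label{eq:PQ}
 \Ham=P/Q^{\,n-1}.
\end{equation}
The polynomials also make sense when some resistances vanish. Setting $r_e=0$
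on an acyclic set of edges retains just the trees and forests containing that
set. It therefore gives the polynomials of the network in which those edges
are contracted, provided the root and terminals remain distinct.

\paragraph{Drawing the blueprint.}
Form $\Gamma^+$ by adding to $\Gamma$ a vertex $0$ adjacent to all other
vertices. This vertex will only be simulated. Number the edges of $\Gamma^+$
as $e_1,\ldots,e_\mu$. List their $2\mu$ ends, beginning with those at vertex
$0$, then those at vertex $1$, and so on. The $j$th end has its \emph{foot} at
the point $(4j,0)$. Draw the following lattice paths.
\begin{itemize}
\item The \textbf{bar} of a vertex runs along the horizontal axis, from one
unit left of its first foot to its last foot.
\item The \textbf{arch} of $e_i$ rises from its left foot to height $4i$, runs
horizontally, and descends to its right foot.
\item Arches use distinct rows and columns, so they meet only in transversal
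crossings, at points of $(4\Z)^2$. Around each crossing, draw the boundary of
the $2\times2$ \textbf{square} centered there. These squares are disjoint.
\end{itemize}
Let $B_0$ be the connected graph formed by all the unit edges drawn. Its root
$s$ is the left end of bar $0$, and its terminal $v_i$ is the left end of bar
$i$. Each edge receives one of five types.
\begin{center}
\begin{tabular}{clc}
\toprule
Type & Edges & Intended resistance\\
\midrule
$0$ & Edges of bars & $0$\\
$1$ & Edges of arches, other than the first & $1$\\
$2$ & Edges of squares & $-2$\\
$3$ & First edge of the arch of an edge at vertex $0$ & $y$\\
$4$ & First edge of the arch of an edge of $\Gamma$ & $y^2$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Reducing the degree.}
Multiply all coordinates by three. Each edge becomes three unit edges. The
middle one keeps its type and the outer two get type $0$. Now delete every
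vertex of degree four, together with its incident edges. Reconnect its four
neighbors by seven of the eight boundary edges of the $2\times2$ square
centered at the deleted vertex, giving these edges type $0$.

The result is the \textbf{blueprint} $B$, a connected subgraph of $\Z^2$ with
maximum degree at most three and $O(\mu^2)$ edges. Each vertex of $B_0$ has
become a tree of type-$0$ edges. These trees are disjoint, and contracting them
returns $B_0$. Thus the type-$0$ edges of $B$ form a forest. The blueprint lies
in the closed upper half-plane. Its root and terminals are leaves on the
horizontal axis, and the root is its leftmost vertex.

For $\br=(r_0,\ldots,r_4)$, let $P(\br)$ and $Q(\br)$ be the polynomials
in~\eqref{eq:PQ} for $B$, with resistance $r_i$ on every edge of type $i$.
Both have degree at most
\[
 D=n\,|E(B)|.
\]

\begin{lemma}[The blueprint encodes the count]\label{lem:blueprint}
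Let $\br(y)=(0,1,-2,y,y^2)$. Then $Q(\br(y))\ne0$ for all $y>0$, and
\[
 \lim_{y\to\infty}\frac{P(\br(y))}{Q(\br(y))^{n-1}}=\hp(\Gamma).
\]
\end{lemma}
\begin{proof}
Contract the type-$0$ edges. This leaves $B_0$ with each bar shrunk to a point,
which we identify with the corresponding vertex of $\Gamma^+$.

We remove the squares by taking Schur complements. Suppose a nonroot vertex has
incident conductances $c_1,c_2,\ldots$ with sum $c\ne0$. Eliminating it adds
conductance $c_ic_j/c$ between its $i$th and $j$th neighbors. This divides the
determinant of the reduced Laplacian by $c$ and preserves the Green matrix on
the remaining vertices.

Call the four side midpoints of a square its ports. The center has four
conductances equal to $1$, so eliminating it adds conductance $1/4$ between
every pair of ports. Each corner has two conductances equal to $-1/2$, so
eliminating it adds conductance $-1/4$ between the two ports beside it. The
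conductances between consecutive ports cancel. What remains is an edge of
resistance $4$ between each pair of opposite ports, as in
Figure~\ref{fig:construction}(b).

After all centers and corners are eliminated, the network is a subdivision of
$\Gamma^+$ with positive resistances. Its reduced Laplacian is positive
definite, which proves $Q(\br(y))\ne0$. By the series law, an edge $e$ of
$\Gamma^+$ has total resistance $y+a_e$ if it meets vertex $0$, and $y^2+a_e$
otherwise, where $a_e$ does not depend on $y$.

Let $L_\Gamma$ be the Laplacian of $\Gamma$, and let $A$ be the diagonal matrix
with entries $a_{0v}$. The reduced Laplacian of the weighted $\Gamma^+$ is
\[
 y^{-1}\bigl(\mathrm{Id}+y^{-1}(L_\Gamma-A)+O(y^{-2})\bigr),
\]
so its inverse is $y\,\mathrm{Id}-L_\Gamma+A+O(y^{-1})$. For $i\ne j$, the entry
$g(v_i,v_j)$ therefore tends to $1$ if $ij\in E(\Gamma)$ and to $0$ otherwise.
Substitute these limits in~\eqref{eq:ham} and use~\eqref{eq:PQ}.
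\end{proof}

\paragraph{Stretching the edges.}
Put $S=4D+8$, and let
\begin{equation}\label{eq:grid}
 \br\in\{S,S+2,\ldots,S+2D\}^5.
\end{equation}
The \textbf{core} $K_\br$ is the unweighted graph obtained from $B$ by
replacing each edge of type $i$ with a path of $r_i$ edges. By the series law,
\begin{equation}\label{eq:core}
 \Ham(K_\br)=P(\br)/Q(\br)^{n-1}.
\end{equation}

\begin{lemma}[The queries lie in the lattice]\label{lem:lattice}
Attach to $K_\br$ at most one leg at each terminal and at most two legs at the
root, with arbitrary lengths. The result is a subcubic lattice graph.
\end{lemma}
\begin{proof}
Multiply the coordinates of $B$ by $S$. In a scaled edge of type $i$, replace
the middle two unit edges by a rectangular detour of width two and depth
$(r_i-S)/2\le D$. Detours point upward from horizontal edges and rightward from
vertical edges. The resulting path has $r_i$ edges and is induced in $\Z^2$.

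Each $S\times S$ cell is entered only by the detours on its bottom and left
sides. Since $S/2-1-D=D+3$, these two detours are at distance at least two from
each other, and each is at distance at least two from the other three sides of
the cell. This embeds $K_\br$ as an induced subgraph of $\Z^2$.

The embedding lies in the closed upper half-plane. The root and terminals are
on the horizontal axis, at least $S$ apart, and the root is leftmost. Draw the
terminal legs and one root leg straight down, and draw the other root leg to
the left. No unwanted lattice adjacency arises. The root and terminals were
leaves, so all degrees remain at most three.
\end{proof}

\section{The time spent at the root}\label{sec:root}
Let $H$ be a connected graph with $N\ge2$ vertices and root $s$. For a nonempty
vertex set $W$, let $g_W$ be the inverse of the Laplacian of $H$ with the rows
and columns in $W$ deleted. Thus $g=g_{\{s\}}$. If $s\notin W$, put
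\[
 R_W=g_W(s,s),\qquad T_W=\sum_{v\notin W}g_W(s,v)\deg_H(v).
\]
We use the usual electrical description of random
walk~\cite{AldousFill,LyonsPeres}. The number $R_W$ is the effective resistance
between $s$ and $W$, and $T_W$ is the expected number of steps from $s$ to $W$.
The entries of $g_W$ lie in $[0,N]$, so
\begin{equation}\label{eq:bounds}
 R_W\le N,\qquad \|g_W\|\le N^2,\qquad T_W\le C_H(s)\le N^3,
\end{equation}
where $\|\cdot\|$ is the Euclidean operator norm.

Let $(X_t)$ be the continuous-time walk from $s$ that crosses each incident
edge at rate one. Write $\sigma_W$ for its hitting time of $W$, $\sigma$ for
its cover time, and $\loc(t)$ for the time it has spent at $s$ up to time $t$.
The variable $\loc(\sigma_W)$ is exponential with mean $R_W$. Define the
\textbf{root time}
\[
 \Phi(H,s)=\Exp_s[\loc(\sigma)].
\]

Call a set $Z\subseteq V(H)\setminus\{s\}$ \emph{sufficient} if every walk from
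$s$ that visits all of $Z$ covers $H$. For such a set, inclusion--exclusion
gives
\begin{equation}\label{eq:indicator}
 \ind_{\{t<\sigma\}}=\sum_{\varnothing\ne W\subseteq Z}
 (-1)^{|W|+1}\ind_{\{t<\sigma_W\}}.
\end{equation}
The same identity holds in discrete time. Integrating or summing over $t$
yields
\begin{equation}\label{eq:ie}
 \Phi(H,s)=\sum_{\varnothing\ne W\subseteq Z}(-1)^{|W|+1}R_W,
 \qquad
 C_H(s)=\sum_{\varnothing\ne W\subseteq Z}(-1)^{|W|+1}T_W.
\end{equation}

One additional leg makes the root time visible in ordinary cover times. We
give a formula for every start on that leg, because both reductions will use
it. Let $H_\Lambda$ be $H$ with a leg $s=s_0,s_1,\ldots,s_\Lambda$ attached,
where $\Lambda\ge1$. Define
\begin{equation}\label{eq:beta}
 \beta(x)=2|E(H)|+\sum_{\varnothing\ne W\subseteq V(H)\setminus\{s\}}
 (-1)^{|W|}\frac{R_W+xT_W}{1+xR_W}.
\end{equation}

\begin{lemma}[Cover times along a leg]\label{lem:leg}
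For $0\le j\le\Lambda$,
\begin{equation}\label{eq:leg}
 \boxed{C_{H_\Lambda}(s_{\Lambda-j})
 =\Lambda^2+C_H(s)+2\Lambda\,\Phi(H,s)
  +j\bigl(\Lambda+\beta(1/\Lambda)-j\bigr).}
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta_W$ be the number of steps the walk on $H_\Lambda$ takes to reach $W$.
A walk started on the leg has covered $H_\Lambda$ exactly when it has visited
$s_\Lambda$ and all of $V(H)\setminus\{s\}$. With $W$ ranging over subsets of
$V(H)\setminus\{s\}$, its expected cover time is therefore
\begin{equation}\label{eq:two-sums}
 \sum_{W\ne\varnothing}(-1)^{|W|+1}\Exp[\eta_W]
 +\sum_W(-1)^{|W|}\Exp[\eta_{W\cup\{s_\Lambda\}}].
\end{equation}
An expected hitting time, as a function of the start, vanishes on the target.
Elsewhere its Laplacian equals the degree. Let $L$ be the Laplacian of $H$.

\textbf{Targets inside $H$.} Put $h(v)=\Exp_v[\eta_W]$. Reaching $s$ from
$s_{\Lambda-j}$ takes $\Lambda^2-j^2$ steps on average. In particular,
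$h(s_1)-h(s)=2\Lambda-1$. On $V(H)\setminus W$ the equations for $h$ become
\[
 Lh=\deg_H+2\Lambda\ind_s,
\]
so $h(s)=T_W+2\Lambda R_W$. The signs in the first sum
of~\eqref{eq:two-sums} add to one. By~\eqref{eq:ie}, that sum equals
$\Lambda^2-j^2+C_H(s)+2\Lambda\Phi(H,s)$.

\textbf{Targets containing the tip.} Now put
$h(v)=\Exp_v[\eta_{W\cup\{s_\Lambda\}}]$. Gambler's ruin on the leg gives
\[
 h(s_{\Lambda-j})=j(\Lambda-j)+\frac j\Lambda h(s).
\]
Hence $h(s_1)-h(s)=\Lambda-1-h(s)/\Lambda$, and on $V(H)\setminus W$,
\[
 Lh=\deg_H+\bigl(\Lambda-h(s)/\Lambda\bigr)\ind_s.
\]
If $W\ne\varnothing$, apply $g_W$ and solve for $h(s)$. If $W=\varnothing$, add
the equations over $V(H)$. This gives
\[
 \frac{h(s)}\Lambda=
 \begin{cases}
 \dfrac{R_W+T_W/\Lambda}{1+R_W/\Lambda},&W\ne\varnothing,\\[9pt]
 \Lambda+2|E(H)|,&W=\varnothing.
 \end{cases}
\]
The signs in the second sum of~\eqref{eq:two-sums} add to zero, so the terms
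$j(\Lambda-j)$ cancel. That sum equals $j(\Lambda+\beta(1/\Lambda))$.
\end{proof}

A \textbf{root-time query} consists of $(H,s)$ and an integer $k$ in unary. Its
answer is an approximation to $\Phi(H,s)$ with error at most $2^{-k}$. We first
count Hamiltonian paths using such queries, and then answer the queries with
either cover-time oracle.

\section{Isolating the path sum}\label{sec:legs}
Let $K$ be a connected graph with $N$ vertices, root $s$, and terminals
$v_1,\ldots,v_n$. Let $K(\ell)$ be $K$ with a leg of length $\ell$ at every
terminal. Let $K(\ell,p)$ have, in addition, a leg of length $p$ at the root.
We write $[x^\nu]f$ for a Taylor coefficient at the origin.

\begin{lemma}[The path sum is a Taylor coefficient]\label{lem:coefficient}
Put $\rho=4N^2$. There is a function $f(\lambda,u)$, holomorphic near the
bidisc $|\lambda|,|u|\le1/\rho$ and bounded on it by $2^{2N}$, such that
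\begin{equation}\label{eq:samples}
 f\Bigl(\frac1p,\frac1q\Bigr)
 =\frac{\Phi(K(pq,p),s)-\Phi(K(pq),s)}p
\end{equation}
for all integers $p,q\ge\rho$, and
\begin{equation}\label{eq:coefficient}
 \boxed{[\lambda^{n-1}u^n]f=\Ham(K).}
\end{equation}
\end{lemma}
\begin{proof}
In either graph, the tips of the legs together with $V(K)\setminus\{s\}$ form a
sufficient set. Apply~\eqref{eq:ie} to both. A leg whose tip is outside $W$
carries no current, so the terms not containing the tip of the root leg cancel
in the difference.

Each remaining set $W$ consists of that tip, a set
$U\subseteq V(K)\setminus\{s\}$, and the tips of the terminal legs indexed by
a set $I\subseteq\{1,\ldots,n\}$. Write $R_{U,I}$ for its effective resistance
from $s$. Put $\lambda=1/p$ and $u=1/q$. The root leg then has conductance
$\lambda$, and each terminal leg has conductance $\lambda u$. The right side
of~\eqref{eq:samples} is
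\begin{equation}\label{eq:f}
 \sum_{U,I}(-1)^{|U|+|I|}\,\lambda R_{U,I}.
\end{equation}
We expand each term in $\lambda$ and $u$, and use~\eqref{eq:f} to define $f$.
All Green matrices below are those of $K$.

\textbf{Terms with $U\ne\varnothing$.} Let $\Delta$ be the diagonal matrix on
$V(K)\setminus U$ with entry $\lambda$ at $s$, entry $\lambda u$ at each
$v_i\notin U$ with $i\in I$, and zeros elsewhere. Replacing each grounded leg
by its conductance gives $R_{U,I}=(g_U^{-1}+\Delta)^{-1}(s,s)$. On the bidisc,
\eqref{eq:bounds} gives $\|\Delta g_U\|\le1/4$. Thus
\[
 \lambda R_{U,I}=\lambda\sum_{j\ge0}(-1)^j
 \bigl[g_U(\Delta g_U)^j\bigr](s,s)
\]
is holomorphic near the bidisc and bounded on it by
$\rho^{-1}N^2\cdot\frac43\le1$. Every monomial in this series has larger
degree in $\lambda$ than in $u$. These terms therefore contribute nothing
to~\eqref{eq:coefficient}.

\textbf{Terms with $U=\varnothing$.} Let $g[I]$ be the submatrix of $g$ on the
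terminals indexed by $I$. Hold $s$ at potential one and the selected tips at
potential zero. Let $J$ be the vector of currents in the selected terminal
legs. The potentials at their terminals are $\ind-g[I]J$, so Ohm's law reads
$J=\lambda u(\ind-g[I]J)$. The total current through these legs is
$\lambda u\,\psi_I(\lambda u)$, where
\[
 \psi_I(\kappa)=\ind^{\top}\bigl(\mathrm{Id}+\kappa g[I]\bigr)^{-1}\ind
 =\sum_{j\ge0}(-\kappa)^j\,\ind^{\top}g[I]^j\ind,
 \qquad \psi_\varnothing=0.
\]
The root leg carries current $\lambda$. Hence
\[
 \lambda R_{\varnothing,I}=\frac1{1+u\,\psi_I(\lambda u)}
 =\sum_{i\ge0}(-u)^i\,\psi_I(\lambda u)^i.
\]
On the bidisc, $\|\lambda u\,g[I]\|\le1/4$ and
$|u\psi_I(\lambda u)|\le\rho^{-1}\cdot\frac43n\le\frac12$. This term is
therefore holomorphic near the bidisc and bounded on it by two. There are
$2^{N-1+n}\le2^{2N-2}$ pairs $(U,I)$, which proves the bound on $f$.

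\textbf{The coefficient.} In the $i$th summand of the last series, the degree
of every monomial in $u$ exceeds its degree in $\lambda$ by exactly $i$. Only
$i=1$ contributes to $\lambda^{n-1}u^n$, and its contribution is
$(-1)^n\ind^{\top}g[I]^{n-1}\ind$. Consequently
\[
 [\lambda^{n-1}u^n]f=\sum_I(-1)^{n-|I|}
 \sum_{i_1,\ldots,i_n\in I}\ \prod_{j=1}^{n-1}g(v_{i_j},v_{i_{j+1}}).
\]
A fixed sequence $(i_1,\ldots,i_n)$ appears for each $I$ containing its
entries. Its signs cancel unless those entries exhaust $\{1,\ldots,n\}$, in
which case its coefficient is one. The surviving sequences are the
permutations in~\eqref{eq:ham}.
\end{proof}

\section{Recovering the number of Hamiltonian paths}\label{sec:recovery}
We can sample $f$ only at reciprocals of polynomially bounded integers, since
the legs must be written down. The following consequence of Hermite's
interpolation formula shows that these samples are enough. Its proof is in
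Appendix~\ref{sec:extrapolation}.

\begin{lemma}[Reading a Taylor coefficient]\label{lem:extract}
Let $\rho,b,k\ge1$ and $\nu\ge0$ be integers. Suppose $f$ is holomorphic near
the disc $|x|\le1/\rho$ and bounded on it by $2^b$. Put
\[
 d=k+b+2+\nu\lceil\log_2(5\rho)\rceil,
\]
and choose any integers $5\rho\le\Lambda_1<\cdots<\Lambda_d$. Given
approximations to the values $f(1/\Lambda_j)$ with errors at most
\begin{equation}\label{eq:needed}
 2^{-k-1}(2\Lambda_d)^{-2d},
\end{equation}
one can approximate $[x^\nu]f$ to within $2^{-k}$. The time is polynomial in
$d$, $\log\Lambda_d$, and the length of the given approximations.
\end{lemma}

\begin{proposition}[Counting with root-time queries]\label{prop:count}
The number $\hp(\Gamma)$ can be computed in polynomial time using root-time
queries on graphs of the forms $K_\br(\ell)$ and $K_\br(\ell,p)$, with $\br$ as
in~\eqref{eq:grid}.
\end{proposition}
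\begin{proof}
\textbf{Approximating one path sum.} Fix $K=K_\br$ and an accuracy $2^{-k}$.
Its number of vertices $N$ is polynomial in $n$. Take $f$ and $\rho$ from
Lemma~\ref{lem:coefficient}, and set $\varphi(\lambda)=[u^n]f(\lambda,u)$. By
Cauchy's formula, $\varphi$ is holomorphic near $|\lambda|\le1/\rho$ and
bounded there by $2^{2N}\rho^n$. Also $[\lambda^{n-1}]\varphi=\Ham(K)$.

Apply Lemma~\ref{lem:extract} to $\varphi$, using consecutive integers $p$
starting at $5\rho$. This requires polynomially many values $\varphi(1/p)$,
each to polynomially many bits. Obtain each one by applying the lemma again,
to $u\mapsto f(1/p,u)$, using consecutive integers $q$ starting at $5\rho$.
By~\eqref{eq:samples}, each required value $f(1/p,1/q)$ comes from two
root-time queries. The number of queries, their accuracy parameters, and the
leg lengths $p$ and $pq$ are all polynomial in $N+k$.

\textbf{Rounding.} Compute the positive integer $Q(\br)$ from the determinant
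of the reduced Laplacian of $B$. It has polynomially many bits. Approximate
$\Ham(K_\br)$ to within $\frac14Q(\br)^{-(n-1)}$ and multiply by
$Q(\br)^{n-1}$. By~\eqref{eq:core}, the nearest integer is $P(\br)$.

\textbf{Interpolation.} Do this at all $(D+1)^5$ points of~\eqref{eq:grid}.
Since $P$ and $Q$ have degree at most $D$, exact interpolation in five
variables gives their coefficients in polynomial time. Substitute
$\br(y)=(0,1,-2,y,y^2)$. By Lemma~\ref{lem:blueprint}, $\hp(\Gamma)$ is the
limit at infinity of the ratio of two explicit polynomials in $y$. Read this
limit from their degrees and leading coefficients.
\end{proof}

\subsection{Answering the queries from a given start}\label{sec:oracle}
By~\eqref{eq:cubic}, bisection of $[0,m^3]$ turns either threshold oracle into
an approximation oracle. Error $2^{-k}$ on an $m$-vertex graph costs
$O(k+\log m)$ comparisons, with thresholds of $O(k+\log m)$ bits.

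\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a root-time query $(H,s,k)$ made in Proposition~\ref{prop:count}.
Apply Lemma~\ref{lem:leg} with $j=0$ to legs of lengths $\Lambda$ and
$\Lambda+1$, and subtract. For any $\Lambda\ge1$,
\begin{equation}\label{eq:tip}
 \Phi(H,s)=\frac{C_{H_{\Lambda+1}}(s_{\Lambda+1})
 -C_{H_\Lambda}(s_\Lambda)-2\Lambda-1}2.
\end{equation}
Take $\Lambda=1$ and use the $\Cov$ oracle to approximate both cover times to
within $2^{-k}$. This answers the query.

Each graph submitted to the oracle is a core with one leg at every terminal
and at most two at the root. By Lemma~\ref{lem:lattice}, it is a subcubic
lattice graph. Proposition~\ref{prop:count} thus computes the \#P-hard
quantity $\hp(\Gamma)$ in polynomial time from $\Cov$ queries on this class.
\end{proof}

\section{Locating the maximizing start}\label{sec:max}
It remains to answer root-time queries using maximum cover times. Fix $H$ with
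$N\ge2$ vertices and root $s$, and abbreviate
\[
 C=C_H(s),\qquad \Phi=\Phi(H,s),\qquad E=|E(H)|.
\]
Formula~\eqref{eq:leg} is a concave quadratic in $j$, with its peak at
$(\Lambda+\beta(1/\Lambda))/2$. To locate the best integer $j$, we need
$\beta(1/\Lambda)$ to be close to $\beta(0)$ when $\Lambda$ is only
polynomially large. Bounding the exponentially many terms
of~\eqref{eq:beta} separately does not show this, so we return to the walk.

\begin{lemma}[Stability of $\beta$]\label{lem:beta}
The function $\beta$ is holomorphic near the disc $|x|\le1/(2N)$ and bounded on
it by $2^{3N}$. Moreover,
\[
 \beta(0)=2E-\Phi,\qquad 0\le\Phi\le N^2,\qquad |\beta(0)|\le N^2,
\]
and $|\beta(x)-\beta(0)|\le N^3x$ for every real $x>0$.
\end{lemma}
\begin{proof}
On the disc, \eqref{eq:bounds} gives $|1+xR_W|\ge1/2$ and
$|R_W+xT_W|\le N^2$. Hence $|\beta(x)|\le N^2+2^NN^2\le2^{3N}$. The value at
zero follows from~\eqref{eq:ie}.

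Put $Y=\loc(\sigma)$. This is the maximum of the exponential variables
$\loc(\sigma_{\{v\}})$ for $v\ne s$, each of mean at most $N$. Thus
$\Phi=\Exp Y\le N^2$ and $\Exp Y^2\le2N^3$. Since $2E$ and $\Phi$ both lie in
$[0,N^2]$, we have $|\beta(0)|\le N^2$.

Now let $x>0$. Killing the walk at rate $x$ while it is at $s$ adds $x$ to the
$(s,s)$ entry of the Laplacian. This rank-one change divides row $s$ of $g_W$
by $1+xR_W$. For any function $\chi$ on $V(H)$, it follows that
\[
 \Exp_s\int_0^{\sigma_W}\chi(X_t)\,e^{-x\loc(t)}\,dt
 =\frac{\sum_{v\notin W}g_W(s,v)\chi(v)}{1+xR_W}.
\]
Take $\chi=\ind_s$ and $\chi=\deg_H$, and sum over $W$
using~\eqref{eq:indicator}. We obtain
\[
 \beta(x)-\beta(0)
 =\Exp\Bigl[Y-\frac{1-e^{-xY}}x\Bigr]
 -x\,\Exp_s\int_0^\sigma\deg_H(X_t)\,e^{-x\loc(t)}\,dt.
\]
The first expectation lies between $0$ and $x\Exp Y^2/2\le N^3x$. The second
lies between $0$ and $C\le N^3$, since without the exponential factor it is the
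expected number of jumps up to coverage. Both terms on the right are therefore
in $[0,N^3x]$, and the bound follows.
\end{proof}

For an integer $c$, define
\begin{equation}\label{eq:fc}
 f_c(x)=2\Phi+\frac{\beta(x)}2
 +x\Bigl(C+\frac{c\,(2\beta(x)-c)}4\Bigr).
\end{equation}
Its value at zero does not depend on $c$:
\begin{equation}\label{eq:fc0}
 f_c(0)=E+\tfrac32\Phi.
\end{equation}
Say that $c$ is \emph{admissible} for $\Lambda$ if $c\equiv\Lambda\pmod2$ and
$|c-\beta(1/\Lambda)|\le1$. Every $\Lambda$ has an admissible integer.

\begin{lemma}[The worst start on a long leg]\label{lem:worst}
Let $\Lambda\ge100N^4$, and let $c$ be admissible for $\Lambda$. Then
$s_{(\Lambda-c)/2}$ is a maximizing start in $H_\Lambda$, and
\begin{equation}\label{eq:max}
 \boxed{\frac{M(H_\Lambda)}\Lambda-\frac{5\Lambda}4=f_c(1/\Lambda).}
\end{equation}
This number differs from $E+\frac32\Phi$ by at most $1/50$.
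\end{lemma}
\begin{proof}
Write $\beta=\beta(1/\Lambda)$. Lemma~\ref{lem:beta} gives $|\beta|\le N^2+1$.
The integer $j=(\Lambda+c)/2$ lies in $[0,\Lambda]$ and is within $1/2$ of
$(\Lambda+\beta)/2$. It therefore maximizes~\eqref{eq:leg} among starts on the
leg. The start $s$ corresponds to $j=\Lambda$, so the maximum on the leg
exceeds $C_{H_\Lambda}(s)$ by at least
\[
 \frac{(\Lambda-\beta)^2}4-\frac14>N^3.
\]
A walk from $v\in V(H)$ stays in $H$ until it reaches $s$, which takes at most
$N^3$ steps on average. Ignoring the vertices it visits on the way gives
$C_{H_\Lambda}(v)\le N^3+C_{H_\Lambda}(s)$. No start in $H$ is maximizing.

Substituting $j=(\Lambda+c)/2$ in~\eqref{eq:leg} yields
\[
 M(H_\Lambda)=\Lambda^2+C+2\Lambda\Phi
 +\frac{\Lambda^2+2\beta\Lambda+c(2\beta-c)}4,
\]
which is~\eqref{eq:max}. Finally,
$|c(2\beta-c)|=|\beta^2-(\beta-c)^2|\le(N^2+1)^2$. Lemma~\ref{lem:beta} then
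gives
\[
 |f_c(1/\Lambda)-f_c(0)|
 \le\frac1\Lambda\Bigl(\frac{N^3}2+N^3+\frac{(N^2+1)^2}4\Bigr)
 \le\frac{2N^4}\Lambda\le\frac1{50}.\qedhere
\]
\end{proof}

\subsection{Fixing the parity and extrapolating}\label{sec:max-oracle}
The admissible integer can change with $\Lambda$. To apply
Lemma~\ref{lem:extract}, we must sample a single function $f_c$. A coarse
estimate of $\Phi$ tells us which lengths to use.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Consider a root-time query $(H,s,k)$ made in Proposition~\ref{prop:count}.

\textbf{One coarse value.} Take $\Lambda=100N^4$, and use the $\MaxCov$ oracle
to approximate $M(H_\Lambda)$ to within one. By Lemma~\ref{lem:worst}, this
gives $E+\frac32\Phi$ to within $1/50+1/\Lambda<1/40$. We therefore know
$\beta(0)=2E-\Phi$ to within $1/60$. Round this estimate to a nearest integer
$c$. Then $|c-\beta(0)|\le31/60$, and in particular $|c|\le N^2$. For every
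$\Lambda\ge100N^4$, Lemma~\ref{lem:beta} gives
\[
 |c-\beta(1/\Lambda)|\le\frac{31}{60}+\frac1{200}<1.
\]
Thus this one integer $c$ is admissible for all $\Lambda\ge100N^4$ of the same
parity as $c$.

\textbf{Many precise values.} On the disc $|x|\le1/(2N)$,
Lemma~\ref{lem:beta} and $|c|\le N^2$ give
\[
 |f_c(x)|\le2N^2+2^{3N-1}
 +\frac1{2N}\Bigl(N^3+\frac{N^2(2^{3N+1}+N^2)}4\Bigr)\le2^{4N}.
\]
Apply Lemma~\ref{lem:extract} to $f_c$ with $\rho=2N$, $b=4N$, and $\nu=0$, so
that $d=k+4N+2$. Use the lengths
\[
 \Lambda_j=\Lambda_1+2(j-1)\qquad(1\le j\le d),
\]
where $\Lambda_1$ is the least integer at least $100N^4$ with the parity of
$c$. By~\eqref{eq:max}, approximating each $M(H_{\Lambda_j})$ to the accuracy
in~\eqref{eq:needed} supplies the required samples. We obtain $f_c(0)$ to
within $2^{-k}$, and~\eqref{eq:fc0} gives $\Phi$ to within $2^{-k}$.

All lengths and accuracy parameters are polynomial in $N+k$. By
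Lemma~\ref{lem:lattice}, every graph submitted to the oracle is a subcubic
lattice graph. Proposition~\ref{prop:count} thus computes $\hp(\Gamma)$ in
polynomial time from $\MaxCov$ queries on this class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
The reductions use their oracles only to approximate cover times, and the last
leg may be made longer. Since $H_\Lambda$ has more than $\Lambda$ vertices, the
assumed approximation on it has error at most $2^{-\Lambda^\delta}$.

For a given start, use~\eqref{eq:tip} with $\Lambda=k^{\lceil1/\delta\rceil}$.
For the worst start, the coarse value needs only error one. The precise values
meet~\eqref{eq:needed} provided
\[
 \Lambda_1^\delta\ge k+1+2d\log_2(2\Lambda_1+4d),\qquad d=k+4N+2.
\]
This holds once $\Lambda_1$ exceeds a fixed polynomial in $N+k$, depending on
$\delta$. Choose such a $\Lambda_1\ge100N^4$ with the parity of $c$.
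\end{proof}

\section{Scope and open problems}\label{sec:scope}
Theorems~\ref{thm:main} and~\ref{thm:max} settle the bounded-degree question
of~\cite{Aghazadeh} and add planarity. Our graphs have large diameter, so the
diameter-two statements in that paper are not implied by ours.

The same paper asks about trees. For high-precision approximation,
Theorem~\ref{thm:upper} places trees, and every class of bounded treewidth, on
the easy side. It also decides whether $C_G(s)\le\theta$ on such a class
whenever $C_G(s)\ne\theta$, in time polynomial in the input length and
$\log(2+1/|C_G(s)-\theta|)$. To do so, double $k$ until the approximation
separates the two numbers. Unless \#P functions are computable in polynomial
time, a \#P-hardness proof for exact comparison on trees must therefore use
exact ties, or gaps that take superpolynomially many bits to detect. We do not
resolve exact comparison on trees.

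Our reductions are Turing reductions, and many-one hardness remains open. We
also leave unchanged the upper bound $\mathrm P^{\mathrm{NP}^{\mathrm{PP}}}$
for exact comparison on general graphs, which~\cite{Aghazadeh} derives from a
theorem of Meiburg~\cite{Meiburg}.

\paragraph{Related work.}
The closest earlier result is~\cite{Aghazadeh}. It introduced the two decision
problems above, obtained a count from differences of cover times, and handled
the maximum by attaching a subgraph with known maximizing starts. We keep that
outline. Its hub and rare Euler walks are replaced here by legs and a Taylor
coefficient, and its cube attachment by a single long path.

Feige and Zeitouni~\cite{FZ} give a deterministic approximation scheme for the
cover-and-return time of a tree and sketch the version without return. They
state a running time polynomial in the size and $1/\epsilon$. Their truncation
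length is only logarithmic in $1/\epsilon$, so the tree case of
Theorem~\ref{thm:upper} is implicit in their argument. Chebolu, Cryan, and
Martin give a polynomial-time algorithm for the related problem of counting
Euler tours in graphs of bounded treewidth~\cite{CCM}.

Several of our tools are classical. Interpolation in counting reductions goes
back to Valiant~\cite{Valiant}, and interpolation by stretching edges was used
by Jaeger, Vertigan, and Welsh~\cite{JVW}. The last step of
Lemma~\ref{lem:coefficient} is the inclusion--exclusion count of Hamiltonian
paths, as in Karp~\cite{Karp}. Sums like~\eqref{eq:ham} occur in Kac's formula
for moments of local times~\cite{MarcusRosen}. Removing a crossing from a
network by allowing signed or complex conductances is also known; see Milton
and Seppecher~\cite{MiltonSeppecher}, Johnson~\cite{Johnson}, and
Jekel~\cite{Jekel}. Figure~\ref{fig:construction}(b) is a lattice form of that
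idea.

\appendix
\section{Error bounds for reading a coefficient}\label{sec:extrapolation}
\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Put $x_j=1/\Lambda_j$ and $\omega(x)=\prod_{j=1}^d(x-x_j)$. Let $\widetilde f$
be the polynomial of degree less than $d$ that agrees with $f$ at these nodes.

\textbf{Interpolation error.} For $|x|<1/\rho$, Hermite's
formula~\cite[Chapter~11]{Trefethen} states that
\[
 f(x)-\widetilde f(x)=\frac1{2\pi i}\oint_{|\zeta|=1/\rho}
 \frac{\omega(x)}{\omega(\zeta)}\,\frac{f(\zeta)}{\zeta-x}\,d\zeta.
\]
Take $|x|=1/(5\rho)$. Then $|x-x_j|\le2/(5\rho)$, while $|\zeta-x_j|$ and
$|\zeta-x|$ are at least $4/(5\rho)$. Hence
$|f(x)-\widetilde f(x)|\le\frac54\,2^{b-d}$. Cauchy's estimate on this circle
and the choice of $d$ give
\[
 \bigl|[x^\nu]f-[x^\nu]\widetilde f\bigr|
 \le(5\rho)^\nu\,2^{b+1-d}\le2^{-k-1}.
\]

\textbf{Sample error.} Lagrange's formula gives
\[
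 [x^\nu]\widetilde f=\sum_{j=1}^d\gamma_jf(x_j),\qquad
 \gamma_j=[x^\nu]\prod_{i\ne j}\frac{x-x_i}{x_j-x_i}.
\]
The rational weights $\gamma_j$ are computable in time polynomial in $d$ and
$\log\Lambda_d$. The coefficients of $\prod_{i\ne j}(x-x_i)$ have absolute
value at most $2^{d-1}$, and $|x_j-x_i|\ge\Lambda_d^{-2}$. Therefore
\[
 \sum_j|\gamma_j|\le d\,2^{d-1}\Lambda_d^{2(d-1)}\le(2\Lambda_d)^{2d}.
\]
Using samples with the errors in~\eqref{eq:needed} changes the weighted sum by
at most $2^{-k-1}$. The total error is at most $2^{-k}$.
\end{proof}

\section{An algorithm for bounded treewidth}\label{sec:treewidth}
We compute the distribution of the cover time exactly up to a polynomial
horizon. The dynamic program stores signed moments of the walk generating
functions between the vertices of a bag.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $m\ge2$. It suffices to treat $C_G(s)$, since the largest of the
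approximations over all starts approximates $M(G)$.

\textbf{Truncating time.} By~\eqref{eq:cubic} and Markov's inequality, any
block of $2m^3$ steps covers $G$ with conditional probability at least $1/2$.
Thus $\Prob_s(\tau_G>2m^3j)\le2^{-j}$. Set
$J=2m^3(k+\lceil\log_2(4m^3)\rceil)$. Then
\[
 0\le C_G(s)-\sum_{t<J}\Prob_s(\tau_G>t)\le2^{-k}.
\]
It remains to compute $\Prob_s(\tau_G\le t)$ for $t<J$.

\textbf{A generating function.} Work in the ring
$\mathcal R=\mathbb Q[z]/(z^{J+1})$. Replace each edge of $G$ by two opposite
arcs, giving the arc $u\to v$ weight $z/\deg(u)$. Add a sink $\partial$, with
an arc of weight $z$ from every vertex of $G$. The weight of a walk is the
product of its arc weights. For $W\subseteq V(G)\setminus\{s\}$, let
$\mathcal A_W$ be the total weight of the walks from $s$ to $\partial$ that
avoid $W$. Its coefficient of $z^{t+1}$ is the probability of avoiding $W$
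through time $t$. By inclusion--exclusion,
\begin{equation}\label{eq:gf}
 \sum_W(-1)^{|W|}\mathcal A_W=\sum_{t<J}\Prob_s(\tau_G\le t)\,z^{t+1}.
\end{equation}

\textbf{The tables.} A tree decomposition of $G-s$ of width at most $w$ can be
found in time $O(m^{w+2})$~\cite{ACP}. Convert it to a rooted nice
decomposition with empty root and leaf bags~\cite[Chapter~7]{Cygan}. Add $s$
and $\partial$ to every bag. For each arc, insert one node that introduces it,
at a bag containing both of its ends. There are polynomially many nodes, and
each bag has at most $w+3$ vertices.

For a node $a$, let $V_a$ be its bag, and let $U_a$ be the set of vertices
that occur below $a$ but not in $V_a$. For $W\subseteq U_a$, define a
$V_a\times V_a$ matrix $Y_a^W$. Its $(u,v)$ entry is the total weight of the
walks of positive length from $u$ to $v$ that use only arcs introduced at or
below $a$ and have all their internal vertices in $U_a\setminus W$.

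Let $X$ be a $V_a\times V_a$ matrix of indeterminates. For a power series $F$
in these indeterminates over $\mathcal R$, put
\[
 \Omega_a(F)=\sum_{W\subseteq U_a}(-1)^{|W|}F(Y_a^W).
\]
Every entry of $Y_a^W$ is divisible by $z$, so $\Omega_a$ vanishes on monomials
of degree greater than $J$. The $\mathcal R$-linear map $\Omega_a$ is therefore
determined by its values on at most $(J+1)^{(w+3)^2}$ monomials. These values
form the table at $a$.

\textbf{Updating the tables.} At a leaf, $\Omega_a(F)=F(0)$. The other nodes
are handled as follows, where $a'$ and $a''$ denote children.
\begin{itemize}
\item \emph{Introducing a vertex} adds a zero row and column. Set the new
indeterminates to zero in $F$, and apply $\Omega_{a'}$.
\item \emph{Introducing an arc} $u\to v$ adds its weight to the $(u,v)$ entry.
Make this shift of $X_{uv}$ in $F$, and apply $\Omega_{a'}$.
\item \emph{Forgetting a vertex} $v$ splits the sum according to whether
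$v\in W$. If $v\in W$, the matrix is simply restricted to $V_a$. Otherwise a
walk may pass through $v$, and we cut it at its visits there. Hence
\[
 \Omega_a(F)=\Omega_{a'}\bigl(F(\widehat X)-F(X|_{V_a})\bigr),\qquad
 \widehat X_{uu'}=X_{uu'}+\frac{X_{uv}X_{vu'}}{1-X_{vv}}.
\]
\item \emph{At a join}, $U_a$ is the disjoint union of $U_{a'}$ and $U_{a''}$.
No arc connects these sets, and each arc is introduced only once. Thus every
walk counted at $a$ belongs to exactly one child, and
$Y_a^{W'\cup W''}=Y_{a'}^{W'}+Y_{a''}^{W''}$. Expand $F(X'+X'')$, and replace
each product $F'(X')F''(X'')$ of monomials by
$\Omega_{a'}(F')\,\Omega_{a''}(F'')$.
\end{itemize}
The root bag is $\{s,\partial\}$. Cutting a walk at its returns to $s$ shows
that the left side of~\eqref{eq:gf} is
\[
 \Omega_{\mathrm{root}}\Bigl(\frac{X_{s\partial}}{1-X_{ss}}\Bigr).
\]

\textbf{Running time.} Each update manipulates polynomials in $O(w^2)$
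indeterminates, truncated at degree $J$. This takes $J^{O(w^2)}$ arithmetic
operations. After replacing $z$ by $m!\,z$, all coefficients are integers. A
coefficient in a table is a signed sum, over at most $2^m$ sets $W$, of weights
of tuples of walks with total length at most $J$. It therefore has
$(m+J)^{O(1)}$ bits. The substituted monomials are products of at most $J$
explicit series and obey the same bound. Since $J$ is polynomial in $m+k$, the
total time is $(m+k)^{O(w^2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Theorem~\ref{thm:upper} handles bounded treewidth. Suppose that $\mathcal G$
has unbounded treewidth. By the grid theorem of Robertson and
Seymour~\cite{RS}, every finite square grid is a minor of some member of
$\mathcal G$. Hence so is every subcubic lattice graph. A minor of maximum
degree at most three is a topological minor~\cite[Section~1.7]{Diestel}, so
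$\mathcal G$ contains all subcubic lattice graphs. Corollary~\ref{cor:bits}
with $\delta=1$ now gives \#P-hardness.

For the converse reduction, use~\eqref{eq:ie} with
$Z=V(G)\setminus\{s\}$. Each integer $\lfloor2^{k+m}T_W\rfloor$ is nonnegative
and is computable in polynomial time by solving a linear system. Hence
\[
 \sum_{\varnothing\ne W\subseteq Z}(-1)^{|W|+1}\lfloor2^{k+m}T_W\rfloor
\]
is a difference of two \#P functions. Dividing by $2^{k+m}$ gives $C_G(s)$ with
error at most $2^{m-1}2^{-k-m}<2^{-k}$. Maximizing over $s$ handles $M(G)$.
\end{proof}

\section*{AI methodology}
The arguments and text of this paper were produced by an AI system, starting
from~\cite{Aghazadeh}. No proof assistant or numerical experiment was used.
Results and ideas taken from earlier work are identified where they are used
and in Section~\ref{sec:scope}.

\begin{thebibliography}{99}
\bibitem{Aghazadeh} R.~Aghazadeh. How hard is it to compute cover time?
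arXiv:2610.38998, 2026.

\bibitem{AldousFill} D.~Aldous and J.~A. Fill. \emph{Reversible Markov Chains
and Random Walks on Graphs}. Unfinished monograph, 2002; recompiled 2014.

\bibitem{ACP} S.~Arnborg, D.~G. Corneil, and A.~Proskurowski. Complexity of
finding embeddings in a $k$-tree. \emph{SIAM J. Algebraic Discrete Methods}
8 (1987), 277--284.

\bibitem{Chaiken} S.~Chaiken. A combinatorial proof of the all minors matrix
tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{CCM} P.~Chebolu, M.~Cryan, and R.~Martin. Exact counting of Euler
tours for graphs of bounded treewidth. arXiv:1310.0185, 2013.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx,
M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}, fifth edition. Springer,
2017.

\bibitem{DFJ} M.~Dyer, A.~Frieze, and M.~Jerrum. Approximately counting
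Hamilton paths and cycles in dense graphs. \emph{SIAM J. Comput.} 27 (1998),
1262--1272.

\bibitem{FZ} U.~Feige and O.~Zeitouni. Deterministic approximation for the
cover time of trees. arXiv:0909.2005, 2009.

\bibitem{GHSS} A.~Georgakopoulos, J.~Haslegrave, T.~Sauerwald, and
J.~Sylvester. The power of two choices for random walks. \emph{Combin. Probab.
Comput.} 31 (2022), 73--100.

\bibitem{JVW} F.~Jaeger, D.~L. Vertigan, and D.~J.~A. Welsh. On the
computational complexity of the Jones and Tutte polynomials. \emph{Math. Proc.
Cambridge Philos. Soc.} 108 (1990), 35--53.

\bibitem{Jekel} D.~Jekel. Layering $\partial$-graphs and networks.
arXiv:1601.00247, 2016.

\bibitem{Johnson} W.~Johnson. Circular planar resistor networks with nonlinear
and signed conductors. arXiv:1203.4045, 2012.

\bibitem{Karp} R.~M. Karp. Dynamic programming meets the principle of inclusion
and exclusion. \emph{Oper. Res. Lett.} 1 (1982), 49--51.

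\bibitem{LOT} M.~Li\'skiewicz, M.~Ogihara, and S.~Toda. The complexity of
counting self-avoiding walks in subgraphs of two-dimensional grids and
hypercubes. \emph{Theoret. Comput. Sci.} 304 (2003), 129--156.

\bibitem{LyonsPeres} R.~Lyons and Y.~Peres. \emph{Probability on Trees and
Networks}. Cambridge University Press, 2016.

\bibitem{MarcusRosen} M.~B. Marcus and J.~Rosen. \emph{Markov Processes,
Gaussian Processes, and Local Times}. Cambridge University Press, 2006.

\bibitem{Meiburg} A.~Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$.
arXiv:2610.10514, 2026.

\bibitem{MiltonSeppecher} G.~W. Milton and P.~Seppecher. Realizable response
matrices of multiterminal electrical, acoustic, and elastodynamic networks at a
given frequency. arXiv:0712.1066, 2007.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a
planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

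\bibitem{Trefethen} L.~N. Trefethen. \emph{Approximation Theory and
Approximation Practice}. SIAM, 2013.

\bibitem{Valiant} L.~G. Valiant. The complexity of enumeration and reliability
problems. \emph{SIAM J. Comput.} 8 (1979), 410--421.
\end{thebibliography}
\end{document}
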